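\documentclass[12pt]{article}
\usepackage{amssymb}
\def\om{\omega}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\uu{{\mathcal U}}
\def\vv{{\mathcal V}}
\def\clop{{\mathcal C}}
\def\sq{\subseteq}
\def\sm{\setminus}
\def\bb{{\mathfrak b}}
\def\dd{{\mathfrak d}}
\def\pp{{\mathfrak p}}
\def\cc{{\mathfrak c}}
\def\poset{{\mathbb P}}
\def\qposet{{\mathbb Q}}
\def\forces{\Vdash}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}

\begin{document}

\begin{center}
A short proof of Miller's theorem on relative $\ga$-sets
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract: Let $\pp(X)$ be the least size of a subset of $X$ that fails to be
a $\ga$-set relative to $X$. A.~W.~Miller proved the consistency of
$\pp=\pp(\om^\om)<\pp(2^\om)$ and of $\pp<\pp(\om^\om)=\pp(2^\om)$. We obtain
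both models by repeating a single poset, taken over $2^\om$ for the first and
over $\om^\om$ for the second. The proof uses no bookkeeping and no general
preservation theorem. A variant makes all three cardinals different.
\end{quote}

We recall the definitions. A family $\uu$ of open subsets of a space $X$ is an
$\om$-cover iff each finite subset of $X$ is contained in a member of $\uu$. A
set $Z\sq X$ is a $\ga$-set relative to $X$ iff from every $\om$-cover of $X$
one can choose a sequence $(U_j:j<\om)$, repetitions allowed, such that
$$\forall z\in Z\;\;\forall^\infty j\;\;\; z\in U_j.$$
The least size of a set $Z\sq X$ for which this fails is $\pp(X)$. As usual,
$\pp$ is the least size of a family of subsets of $\om$ whose finite
subfamilies have infinite intersections and which has no infinite
pseudointersection.

The $\ga$-property is due to Gerlits and Nagy \cite{gn} and its relative form
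to Ko\v{c}inac, Guido and Babinkostova \cite{kgb}. Miller \cite{miller}
introduced $\pp(X)$ and separated the cardinals $\pp$, $\pp(\om^\om)$ and
$\pp(2^\om)$. He also described $\pp(2^\om)$ in terms of $F_\sigma$ filters,
which identifies it with the cardinal ${\mathfrak f}$ of Laflamme \cite{laf2}.
The consistency of $\pp(\om^\om)<\pp(2^\om)$ can therefore also be extracted
from Laflamme's model of $\dd<{\mathfrak f}$ \cite{laf1}, or from Pawlikowski's
model for null-additive sets \cite{pawl}. These routes require a translation
between cardinals on top of an iteration and its preservation argument. We use
none of these results.

The following inequalities are known \cite{gn,miller}. We prove them for
completeness. Throughout, $\clop$ is the countable family of finite unions of
basic clopen subsets of $\om^\om$. Its members are identified with their finite
codes, so $\clop$ is the same in every model.

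\begin{prop}\label{easy}
$\om_1\leq\pp\leq\pp(\om^\om)\leq\pp(2^\om)\leq\cc$.
\end{prop}
\proof
The first inequality is the usual diagonal argument. For the second, let
$Z\sq\om^\om$ have size less than $\pp$. Since $\clop$ is countable, any
$\om$-cover of $\om^\om$ contains a countable one. List that as $(U_n:n<\om)$,
with each set repeated infinitely often. A pseudointersection of the sets
$\{n:z\in U_n\}$, for $z\in Z$, selects the required sequence.

For the third, if $\uu$ witnesses that $Z$ is not a $\ga$-set relative to
$2^\om$, then adding $\om^\om\sm 2^\om$ to each member of $\uu$ gives a witness
in $\om^\om$. For the last, the clopen subsets of $2^\om$ of measure at most
$1/2$ form an $\om$-cover, and the points lying in almost all terms of a
sequence from it form a set of measure at most $1/2$.
\qed

\bigskip
Here is the theorem of \cite{miller} that we reprove.

\begin{theorem}[Miller]\label{main}
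If ZFC is consistent, then it remains so after adding either one of
\par (a) $\pp=\pp(\om^\om)<\pp(2^\om)$,
\par (b) $\pp<\pp(\om^\om)=\pp(2^\om)$.
\end{theorem}

The plan is Miller's: iterate with finite support, use compactness for (a), and
use cardinal arithmetic for (b). Three things make the proof shorter.
\begin{enumerate}
\item Miller has one poset for each $\om$-cover and must enumerate the covers
along the iteration. His poset for the trivial cover $\clop$ already deals with
all covers at once (Lemma \ref{up}).
\item To keep $\bb$ small he proves a uniform bounding lemma, deduces that his
posets are ``really $\sqsubseteq^{\rm bounded}$-good'', and invokes the
iteration theorem \cite[6.5.4]{bj}. One direct induction about pointwise bounds
replaces all three steps (Lemma \ref{down}).
\item An explicit cover shows that $\pp(\om^\om)=\om_1$, so the inequality
$\pp(\om^\om)\leq\bb$ is not needed.
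\end{enumerate}
The ideas in Lemma \ref{down} have earlier sources. It is a pared-down case of
the preservation of strongly unbounded families, due to Judah and Shelah
\cite{js} and Brendle \cite{brendle}. Its use of compactness goes back to
Miller's eventually different forcing \cite{miller81}, and the cluster point
form corresponds to Mej\'{\i}a's Fr\'echet-linked sets \cite{mejia}.

\bigskip
\noindent Proof of Theorem \ref{main}

For $X\sq\om^\om$ let $\qposet(X)$ consist of the pairs $(s,F)$, where $s$ is a
finite sequence from $\clop$ and $F\sq X$ is finite. Put $(t,E)\leq(s,F)$ iff
$$t\supseteq s,\qquad E\supseteq F,\qquad\mbox{and}\qquad
F\sq t(i)\;\mbox{ whenever }\;|s|\leq i<|t|.$$
Conditions with the same first coordinate are compatible, so $\qposet(X)$ is
ccc.

Fix a ground model $V$ of CH and $2^{\om_1}=\om_3$. Let $X$ stand for $2^\om$
or for $\om^\om$, and let $(\poset_\al:\al\leq\om_2)$ be the finite support
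iteration which at each stage forces with $\qposet(X)$ as computed at that
stage. Write $V[G_\al]$ for the resulting models. We use only the basic facts
about such iterations (see Kunen \cite[Ch.~VIII]{kunen}):
\begin{itemize}
\item $\poset_{\om_2}$ is ccc, so cardinals and cofinalities are preserved;
\item if ${\rm cf}(\al)>\om$, every real of $V[G_\al]$ is in some $V[G_\be]$
with $\be<\al$;
\item $\cc\leq\om_2$ in $V[G_{\om_2}]$, by counting names.
\end{itemize}

\begin{lemma}\label{up}
In $V[G_{\om_2}]$ we have $\pp(X)\geq\om_2$.
\end{lemma}
\proof
Let $Z\sq X$ have size at most $\om_1$ and let $\uu$ be an $\om$-cover of $X$.
Every finite subset of $X$ is contained in a member of
$$\vv=\{C\in\clop\;:\;C\cap X\sq U\mbox{ for some }U\in\uu\}.$$
Since $\vv$ is coded by a real, there is $\al<\om_2$ with $\vv\in V[G_\al]$ and
$Z\sq V[G_\al]$. Let $(C_i:i<\om)$ be the union of the first coordinates of the
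generic filter added at stage $\al$.

Any condition $(s,F)$ can be extended by appending to $s$ a member of $\vv$
containing $F$. By genericity, $C_i\in\vv$ for infinitely many $i$. Any
condition can also be extended by putting a given $z\in Z$ into $F$, so
$z\in C_i$ for almost all $i$. For each $i$ with $C_i\in\vv$ choose a member of
$\uu$ containing $C_i\cap X$. This is the required sequence.
\qed

\medskip
Part (a). Take $X=2^\om$. By Lemma \ref{up} and Proposition \ref{easy} it
suffices to show that $\pp(\om^\om)\leq\om_1$ in $V[G_{\om_2}]$.

Write $x\leq g$ iff $x(n)\leq g(n)$ for {\em every} $n$. Call $B\sq\om^\om$
bounded iff some $g$ satisfies $x\leq g$ for all $x\in B$. Equivalently,
$\{x(n):x\in B\}$ is finite for each $n$, so boundedness is absolute between
models containing $B$.

In $V$ list $\om^\om$ as $\{g_\eta:\eta<\om_1\}$, and for each $\xi<\om_1$
diagonalize to get $x_\xi$ with $x_\xi\not\leq g_\eta$ for all $\eta<\xi$. Let
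$L$ consist of the $x_\xi$ and the constant functions. Each $g_\eta$ bounds
$x_\xi$ for only countably many $\xi$. So $|L|=\om_1$, and in $V$ every bounded
subset of $L$ is countable.

\begin{lemma}\label{down}
For each $\al\leq\om_2$, every bounded subset of $L$ in $V[G_\al]$ is countable
there.
\end{lemma}
\proof
We use induction on $\al>0$. Given $g\in\om^\om\cap V[G_\al]$, it is enough to
cover
$$L_g=\{x\in L:x\leq g\}$$
by countably many bounded subsets of $L$ that belong to earlier models. If
${\rm cf}(\al)>\om$, then $L_g$ itself belongs to an earlier model.

Suppose ${\rm cf}(\al)=\om$, and let $\dot g$ be a $\poset_\al$-name for $g$.
For $\be<\al$ put
$$B_\be=\{x\in L\;:\;\exists p\in G_\be\;\;\;
p\forces_{\poset_\al}x\leq\dot g\}.$$
This set is in $V[G_\be]$, and it is bounded because $B_\be\sq L_g$. Supports
are finite, so $G_\al=\bigcup_{\be<\al}G_\be$. Hence the $B_\be$, for $\be$ in
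a cofinal $\om$-sequence, cover $L_g$.

Suppose $\al=\be+1$. Work in $V[G_\be]$, with a $\qposet(2^\om)$-name $\dot g$
for $g$ that is forced to be in $\om^\om$. Then $L_g$ is covered by the
countably many sets
$$B_{s,k}=\{x\in L\;:\;\exists y_1,\ldots,y_k\in 2^\om\;\;\;
(s,\{y_1,\ldots,y_k\})\forces x\leq\dot g\}.$$
Assume that some $B_{s,k}$ is not bounded. Then there are an $n$ and sets
$F_j=\{y^j_1,\ldots,y^j_k\}\sq 2^\om$ such that
$$(s,F_j)\forces\dot g(n)\geq j\qquad\mbox{for all }j<\om.$$
By compactness of $(2^\om)^k$, the sequence of tuples $(y^j_1,\ldots,y^j_k)$
has a cluster point $(y_1,\ldots,y_k)$. Choose $m$ and
$(t,E)\leq(s,\{y_1,\ldots,y_k\})$ forcing $\dot g(n)=m$. The finitely many sets
$t(i)$ with $|s|\leq i<|t|$ are open and contain $y_1,\ldots,y_k$, so for some
$j>m$ they all contain $F_j$. Now $(t,E\cup F_j)$ extends both $(t,E)$ and
$(s,F_j)$, a contradiction.
\qed

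\medskip
In $V[G_{\om_2}]$ consider the $\om$-cover of $\om^\om$ by the sets
$$U_{n,m}=\{x\;:\;x(0)<n\mbox{ and }x(i)<m\mbox{ for all }i<n\}.$$
Suppose that every $x\in L$ lies in $U_{n_j,m_j}$ for almost all $j$. Since $L$
contains the constants, $n_j\to\infty$. So each set
$L\cap\bigcap_{j\geq l}U_{n_j,m_j}$ is bounded, and hence countable by Lemma
\ref{down}. But these countably many sets cover the uncountable set $L$. Thus
$L$ is not a $\ga$-set relative to $\om^\om$, and
$\pp=\pp(\om^\om)=\om_1<\pp(2^\om)$.

\bigskip
Part (b). Take $X=\om^\om$. In $V[G_{\om_2}]$, Lemma \ref{up} and Proposition
\ref{easy} give
$$\pp(\om^\om)=\pp(2^\om)=\cc=\om_2,$$
while $2^{\om_1}\geq\om_3$ still holds. As in \cite{miller}, Rothberger's
argument \cite{roth} now shows that $\pp=\om_1$. Indeed, if $\pp>\om_1$ we can
choose infinite sets $a_\sigma\sq\om$, for $\sigma\in 2^{\leq\om_1}$, by
splitting each set in two at successor levels and taking pseudointersections
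at limit levels. The sets on level $\om_1$ are pairwise almost disjoint, so
$2^{\om_1}\leq\cc$, which is false. Theorem \ref{main} is proved.
\qed

\bigskip
Miller asks whether the three cardinals can be pairwise different. Models with
$\om_1<\bb<{\mathfrak f}$ are available by other methods (see the discussion of
null-additive sets in \cite[Section 1]{cmr}). The point of the next proposition
is that the two lemmas above already answer the question.

\begin{prop}
It is consistent that $\pp=\om_1$, $\pp(\om^\om)=\om_2$ and $\pp(2^\om)=\om_3$.
\end{prop}
\proof
Let $V$ be obtained by adding $\om_2$ Cohen reals in $\om^\om$ to a model of CH
and $2^{\om_1}=\om_4$. Let $L$ consist of these reals and the constants. Any
$g\in V$ depends on countably many of the Cohen reals and bounds none of the
others, so bounded subsets of $L$ are countable in $V$.

Iterate with finite support for $\om_3$ steps, divided into consecutive blocks
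of length $\om_2$. Before the end of the iteration $\cc=\om_2$, so at the start
of each block we can list the current $\om^\om$ as $\{r_\eta:\eta<\om_2\}$. At
step $\xi$ of the block force with $\qposet(2^\om\cup\{r_\eta:\eta<\xi\})$. The
final model has $\cc\leq\om_3<2^{\om_1}$, so $\pp=\om_1$ as in part (b).

Given $Z$ of size at most $\om_2$ and $\vv$ as in Lemma \ref{up}, choose a
block that starts after $\vv$ and all points of $Z$ have appeared. If
$X=2^\om$, the argument of that lemma applies at step $0$ of the block. If
$X=\om^\om$ and $|Z|\leq\om_1$, it applies at any step $\xi$ with
$Z\sq\{r_\eta:\eta<\xi\}$. Hence $\pp(2^\om)=\om_3$ and
$\pp(\om^\om)\geq\om_2$.

Lemma \ref{down} holds for this iteration with ``of size at most $\om_1$'' in
place of ``countable''. The limit cases are unchanged. In the successor case
define $B_{s,k,A}$ from the conditions $(s,A\cup\{y_1,\ldots,y_k\})$, for each
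finite $A\sq\{r_\eta:\eta<\xi\}$. There are at most $\om_1$ such sets, and each
is bounded by the same cluster point argument, with $A$ held fixed. So $L$,
which has size $\om_2$, is not a countable union of bounded sets. The cover
$\{U_{n,m}:n,m<\om\}$ then shows that $\pp(\om^\om)\leq\om_2$.
\qed

\end{document}
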